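\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{rmk*}{Remark}
\DeclareMathOperator\supp{supp}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Zp}{\mathbf{Z}/p\mathbf{Z}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the least number of representations of a sum in Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
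Let $p$ be prime. How small can a non-empty set $A\subset\Zp$ be if every element of $A+A$ has at least $K$ ordered representations? The case $K=3$ is the problem of sets with no unique sum, where the answer was recently shown to be $(\log p)^{2+o(1)}$. We determine the exponent for every $K$: the answer is $(\log p)^{k+o(1)}$, where $k$ is the least integer with $\binom{2k}{k}\ge K$. The same holds for differences, and we find the corresponding thresholds for sums of any number of different sets in a finite Abelian group. The lower bounds come from a sharp inverse theorem, valid in all Abelian groups, for sets whose typical sum has more than $\binom{2k}{k}$ representations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $A_1,\dots,A_h$ be finite non-empty subsets of an Abelian group $G$. A \emph{representation} of $g\in G$ is a tuple in $A_1\times\dots\times A_h$ with sum $g$. If $G=\Z$, then the largest element of $A_1+\dots+A_h$ has a single representation. In a finite group every element of the sumset may have many, and we ask how large the sets must be for this to happen.

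\begin{definition}
Let $\nu(A_1,\dots,A_h)$ be the least number of representations of an element of $A_1+\dots+A_h$. For a prime $p\ge K$, let $m_K^+(p)$ be the size of the smallest non-empty $A\subset\Zp$ with $\nu(A,A)\ge K$. Define $m_K^-(p)$ in the same way using $\nu(A,-A)$.
\end{definition}

The first cases are well known. The quantity $m_2^-(p)$ concerns sets with no unique difference, and Straus \cite{straus} showed that it has order $\log p$. The quantity $m_2^+(p)$ concerns balanced sets and also has order $\log p$, see \cite{browkin,nedev}. Next, $m_3^+(p)$ is the size $m(p)$ of the smallest set with no unique sum, the subject of Problem 27 in Green's list \cite{green}. Bedert \cite{bedert} proved that $m(p)/\log p\to\infty$ and that $m(p)\ll(\log p)^2$. Cao and Yuan \cite{cao} raised the lower bound to a constant times $\log p\log\log p$, and the exponent was then settled as follows.

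\begin{theorem}[Hou--Yang, \cite{hou}]\label{thm:hy}
We have $m(p)\gg(\log p/\log\log p)^2$.
\end{theorem}

Much less is known for larger $K$. \L uczak and Schoen \cite{luczak} studied this problem in connection with a question of Konyagin, and products of Straus's sets gave them $m_K^+(p)\ll_K(\log p)^{\lceil\log_2K\rceil}$. Lower bounds were found by Ja\'nczak \cite{janczak}, by Croot and Schoen \cite{croot} and by Radziejewska \cite{radz}. For $K\le\log p$, the last of these reads
$$m_K^+(p)\gg\frac{K\log p}{\log\log p\,\log\log\log p}.$$
To our knowledge there was no fixed $K$ for which the exponent of $\log p$ was known to exceed $2$ for sums, or to exceed $1$ for differences. Our main result determines this exponent for all $K$.

\begin{theorem}\label{thm:K}
Let $K\ge2$ and let $k$ be the least integer with $\binom{2k}{k}\ge K$. Then for all large primes $p$ and for either sign,
$$\left(\frac{\log p}{(\log\log p)^3}\right)^k\ll_K m_K^\pm(p)\ll_K(\log p)^k.$$
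\end{theorem}

Thus the exponent is $2$ for $3\le K\le6$, it is $3$ for $7\le K\le20$, it is $4$ for $21\le K\le70$, and so on. Theorem \ref{thm:K} is the case $h=2$, with $k_1=k_2=k-1$ in (i) and $k_1=k_2=k$ in (ii), of the next theorem. Here $p(G)$ is the least prime dividing $|G|$, and
$$M(k_1,\dots,k_h)=\frac{(k_1+\dots+k_h)!}{k_1!\cdots k_h!}.$$

\begin{theorem}\label{thm:main}
For all integers $h\ge2$ and $k_1,\dots,k_h\ge0$ there are $c,C>0$ such that the following holds for every prime $p\ge C$.
\begin{itemize}
\item[(i)] If $G$ is a finite Abelian group with $p(G)=p$ and the non-empty sets $A_i\subset G$ satisfy
$$|A_i|\le c\left(\frac{\log p}{(\log\log p)^3}\right)^{k_i+1}\qquad(1\le i\le h),$$
then $\nu(A_1,\dots,A_h)\le M(k_1,\dots,k_h)$.
\item[(ii)] There are sets $A_i=-A_i\subset\Zp$ with $|A_i|\le C(\log p)^{k_i}$ and $\nu(A_1,\dots,A_h)\ge M(k_1,\dots,k_h)$. Moreover $A_i=A_j$ if $k_i=k_j$.
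\end{itemize}
\end{theorem}

Since $G$ has a subgroup of order $p(G)$, the two parts give an exact answer.

\begin{cor}
Fix positive non-integers $\alpha_1,\dots,\alpha_h$. If $p(G)$ is large enough, then the maximum of $\nu(A_1,\dots,A_h)$ over all $A_i\subset G$ with $1\le|A_i|\le(\log p(G))^{\alpha_i}$ is exactly $M(\lfloor\alpha_1\rfloor,\dots,\lfloor\alpha_h\rfloor)$.
\end{cor}

Along with the problem of $K$ representations, Bedert \cite{bedert} mentions that of unique $h$-fold sums. Our proof finds the exponent there too. It also gives a logarithmic asymptotic when $K$ grows with $p$.

\begin{theorem}\label{thm:hfold}
Fix $h\ge2$. The smallest non-empty $A\subset\Zp$ such that every sum of $h$ elements of $A$ arises from at least two different multisets of $h$ elements of $A$ has size $(\log p)^{2+o(1)}$.
\end{theorem}

\begin{theorem}\label{thm:grow}
If $K\to\infty$ and $K=(\log p)^{o(1)}$, then
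$$m_K^\pm(p)=(\log p)^{(1+o(1))\log_4K}.$$
\end{theorem}

The reason for the thresholds has nothing to do with $\Zp$. It is an inverse theorem (Proposition \ref{prop:inverse}), of which the following is a simple form.

\begin{theorem}\label{thm:quot}
For every integer $k\ge0$ and every $\delta>0$ there is a constant $C$ with the following property. If $A$ is a finite non-empty subset of any Abelian group $G$, then there is a subgroup $H$, generated by at most $C|A|^{1/(k+1)}$ elements, such that the image $\bar A$ of $A$ in $G/H$ satisfies
$$|\bar A+\bar A|\ge(1-\delta)\binom{2k}{k}^{-1}|\bar A|^2.$$
\end{theorem}

Both the binomial coefficient and the exponent $1/(k+1)$ are best possible. One may compare Cohen's theorem \cite{cohen} on sets in $\mathbf F_2^n$ with $|A+A|\le|A|^{2-\eta}$, which concerns much smaller sumsets.

Our lower bounds leave a gap of a power of $\log\log p$, and for $m_3^+(p)$ this power is worse than in Theorem \ref{thm:hy}. The constants in the inverse theorem come from a compactness argument and are not explicit.

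\section{Prerequisites}
We write $[r]=\{1,\dots,r\}$, and $kD$ for the $k$-fold sumset of $D$, with $0D=\{0\}$. Logarithms are natural unless a base is shown, and $\Ent$ denotes Shannon entropy. For $T\subset G$, let $|x|_T$ be the least number of elements of $T\cup-T$, with repetition, whose sum is $x$. It is $\infty$ if there is no such sum.

We need one rectification lemma. The determinant argument is standard, see for instance \cite{bilu}.

\begin{lemma}\label{lem:rect}
Let $G$ be a finite Abelian group, and let $T\subset G$ and $\ell\ge1$ satisfy $(4\ell)^{|T|}<p(G)$. Let $g_0\in G$ and let $Y\subset G$ be non-empty with $|y-g_0|_T\le\ell$ for all $y\in Y$. Then there is $g\in Y$ such that no $x\ne0$ has both $g+x\in Y$ and $g-x\in Y$.
\end{lemma}
\begin{proof}
Let $\tau:\Z^T\to G$ be the natural homomorphism, and let $V\subset\mathbf Q^T$ be the span of the vectors in $\ker\tau$ with $\ell^1$-norm at most $4\ell$. Choose a basis of $V$ among these vectors, and a non-zero maximal minor $N$ of this basis. Hadamard's inequality gives $|N|\le(4\ell)^{|T|}<p(G)$. If $v\in V\cap\Z^T$, then $Nv$ is an integer combination of the basis by Cramer's rule. Hence $N\tau(v)=0$, and so $\tau(v)=0$.

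For each $y\in Y$ choose $v_y$ of $\ell^1$-norm at most $\ell$ with $\tau(v_y)=y-g_0$. By the above, the images of the $v_y$ in $\mathbf Q^T/V$ are distinct. If $y+y'=2g$ with $y,y',g\in Y$, then $v_y+v_{y'}-2v_g\in V$. So we may take any $g$ whose image is a vertex of the convex hull of these images.
\end{proof}

We would like to pass to a quotient of $G$, but $\Zp$ has no useful quotients. We therefore work up to errors which are small in the following sense.

\begin{definition}
A \emph{length} on $G$ is a function $\|\cdot\|:G\to[0,\infty]$ with $\|0\|=0$, $\|-x\|=\|x\|$ and $\|x+y\|\le\|x\|+\|y\|$. Given a length, $T\subset G$ and $R\ge1$, put
$$\cN_R(T)=\{x+y:|x|_T\le R,\ \|y\|\le R\}.$$
An element $b$ of a finite set $B\subset G$ is \emph{$T$-isolated} if $B\cap(b+\cN_R(T))=\{b\}$. We call $B$ \emph{$(R,\eps)$-incompressible} if, for every $T\subset G$ with $|T|\le R$, all but at most $\eps|B|$ elements of $B$ are $T$-isolated.
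\end{definition}

\begin{definition}
Given finite non-empty sets $B_1,\dots,B_h\subset G$, put $\Omega=B_1\times\dots\times B_h$. For $x\in\Omega^s$, let $\sigma(x)\in G$ be the sum of all $hs$ entries of $x$. Two tuples $\omega,\omega'\in\Omega$ are \emph{close} if $\|\sigma(\omega)-\sigma(\omega')\|\le1$. A tuple is \emph{$K$-rich} if at least $K$ tuples, itself included, are close to it.
\end{definition}

\begin{lemma}\label{lem:cells}
There are disjoint subsets of $\Omega$, called cells, which cover all $K$-rich tuples, have sizes in $[K,2K)$, and satisfy $\|\sigma(\omega)-\sigma(\omega')\|\le4$ whenever $\omega,\omega'$ lie in the same cell.
\end{lemma}
\begin{proof}
Call the set of tuples close to $\omega$ its neighbourhood. Take a maximal family of $K$-rich tuples with pairwise disjoint neighbourhoods. Each $K$-rich tuple outside these neighbourhoods is close to a member of one of them, and we add it to that one. This gives disjoint sets of size at least $K$, in each of which all sums are within distance $2$ of a fixed sum. Split each set into parts with sizes in $[K,2K)$.
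\end{proof}

\textbf{Outline of the proof.} The model example is the set of sums of $k$ distinct basis vectors of $\Z^d$. It has about $d^k/k!$ elements, and a typical sum of two of them consists of $2k$ basis vectors, which can be shared out in $\binom{2k}{k}$ ways. We show that, in an incompressible set, this is essentially the only source of representations.

In section 3 we replace the sets $A_i$ by subsets which are incompressible at a scale $R$ slightly below $\log p$, in such a way that every tuple is $\nu(A_1,\dots,A_h)$-rich. In section 4 we realise the model example in $\Zp$. In section 5 we show that any random way of rearranging a bounded number of elements, while keeping their sum, can be repeated on about $\log R$ scales with a fresh gain of entropy on each. This already proves Theorem \ref{thm:grow}.

In section 6 we find the exact thresholds. We repeatedly feed independent random elements into the operation of changing the representation of a sum, and we count the inputs on which an output depends. By section 5 this count is bounded on average. Once it has stopped growing, the different representations of a sum correspond to different partitions of one set of inputs. The blocks of their common refinement then behave like basis vectors.

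\section{Small sets can be made incompressible}
The proof of the next proposition merges points into clusters, round by round, while controlling the diameters. A scheme of this kind was used by Hou and Yang \cite{hou}.

\begin{proposition}\label{prop:compress}
Let $h,K,n\ge2$ and $R\ge hK$ be integers and let $0<\eps<1$. Let $G$ be a finite Abelian group with
\begin{equation}\label{eq:budget}
24h^2\eps^{-2}(\log n)^2R\log R<\log p(G),
\end{equation}
and let $A_1,\dots,A_h\subset G$ be non-empty sets of size at most $n$. Then there are a length on $G$, subsets $B_i\subset A_i$ and maps $c_i:A_i\to B_i$ with the following properties.
\begin{itemize}
\item[(i)] Each $B_i$ is $(R,\eps)$-incompressible.
\item[(ii)] If $\omega\in B_1\times\dots\times B_h$ is not $K$-rich, then there is $g\in A_1+\dots+A_h$ whose representations are mapped injectively by $(c_1,\dots,c_h)$ to tuples close to $\omega$. In particular $\nu(A_1,\dots,A_h)<K$.
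\end{itemize}
If all the $A_i$ are equal, then we may take all the $B_i$ equal and all the $c_i$ equal.
\end{proposition}
\begin{proof}
We maintain a set $T\subset G$, a number $\ell\ge1$ and surjections $c_i:A_i\to B_i$ with $|a-c_i(a)|_T\le\ell$ for all $a\in A_i$. At each stage we use the length
$$\|x\|=\frac{|x|_T}{2hK\ell}.$$
Initially $T=\emptyset$, $\ell=1$, $B_i=A_i$ and $c_i$ is the identity.

Suppose that some $B_i$ is not $(R,\eps)$-incompressible, and let $T'$ be a set of size at most $R$ which shows this. Join distinct $b,b'\in B_i$ if $b-b'\in\cN_R(T')$. More than $\eps|B_i|$ vertices of this graph have a neighbour. Take a spanning tree of each component with at least two vertices, colour it properly with two colours, and delete the larger colour class from $B_i$ (either class in case of a tie). Compose $c_i$ with a map which sends each deleted vertex to a surviving neighbour and fixes the other vertices. Then $|B_i|$ has been multiplied by at most $1-\eps/2$. Our condition persists when we replace $T$ by $T\cup T'$ and $\ell$ by $R^3\ell$, because
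$$\ell+R+2hK\ell R\le R^3\ell.$$
If the $A_i$ are all equal, we make the same change for every $i$.

The process stops after at most $J=2h\eps^{-1}\log n$ rounds, and then (i) holds. At that point $|T|\le JR$ and $\ell\le R^{3J}$. As $J\ge1$ and $8hK\le R^3$, condition \eqref{eq:budget} gives
\begin{equation}\label{eq:rectok}
(8hK\ell)^{|T|}\le\exp(6J^2R\log R)<p(G).
\end{equation}

For $\omega\in\Omega$ put $Y_\omega=c_1^{-1}(\omega_1)+\dots+c_h^{-1}(\omega_h)$. Join $\omega$ and $\omega'$ if $Y_\omega$ meets $Y_{\omega'}$. In that case $|\sigma(\omega)-\sigma(\omega')|_T\le2h\ell$, so tuples at graph distance less than $K$ are close. Now suppose that $\omega$ is not $K$-rich. Then its component has fewer than $K$ vertices, all of them close to $\omega$. The union $Y$ of the sets $Y_{\omega'}$ over this component satisfies $|y-\sigma(\omega)|_T\le2hK\ell$ for all $y\in Y$. By \eqref{eq:rectok} we may choose $g\in Y$ as in Lemma \ref{lem:rect}.

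Every representation of $g$ is mapped into the component of $\omega$. Suppose that two representations $(a_i)$ and $(a_i')$ have the same image $\omega'$, and let $x=a'_j-a_j$ for some $j$. Exchanging $a_j$ with $a_j'$ shows that $g+x$ and $g-x$ both lie in $Y_{\omega'}$. Hence $x=0$, and (ii) follows.
\end{proof}

\section{Small sets with many representations}
Bedert \cite{bedert} observed that the sumset of a balanced set has no unique sum. We also use iterated sumsets, but we have to ensure that even the most degenerate sums attain the generic number of representations. The doubling chains below follow the constructions of Straus \cite{straus} and Nedev \cite{nedev}.

\begin{proposition}\label{prop:atoms}
For every $k\ge1$ and every large prime $p$ there is a set $D=-D\subset\Zp$ with $|D|\ll_k\log p$ and the following property. Every element of $kD$ can be written as $x_1+\dots+x_k$ with $x_j\in D$, in such a way that distinct sets $U\subset[k]$ of the same size give distinct sums $\sum_{j\in U}x_j$.
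\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) assuming Proposition \ref{prop:atoms}]
We may assume that $k=\sum_ik_i$ is positive. Take $A_i=k_iD$, so that $A_1+\dots+A_h=kD$. Write an element of this set as in the proposition. The $M(k_1,\dots,k_h)$ ordered partitions of $[k]$ into classes of sizes $k_1,\dots,k_h$ give distinct representations of it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:atoms}]
Put $C_k=0$ and $C_{t-1}=2^{k+2}(C_t+1)$ for $t=k,\dots,0$. Let $C=C_{-1}$, assume that $p>C$, and put $n=\lceil\log_2p\rceil$. For each integer $e$ with $|e|\le C$ there is a sequence $e=y_0,y_1,\dots,y_n=0$ in $\Zp$ with $y_{j+1}-2y_j\in\{0,1\}$. Indeed, these $n$ binary choices allow $y_n-2^ne$ to be any integer in $[0,2^n)$. Let $D$ consist of the terms of these sequences and their negatives. Then $|D|\ll_k\log p$, the set $D$ contains the integers in $[-C,C]$, and
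\begin{equation}\label{eq:double}
2x\in D+\{-1,0,1\}\qquad\text{for all }x\in D.
\end{equation}

Given $g\in kD$, let $t\in\{0,\dots,k\}$ be least such that $g=x_1+\dots+x_t+e$ with $x_j\in D$ and an integer $|e|\le C_t$. If $t=k$, then $e=0$. If $t<k$, define the integers
$$x_{t+j}=2^j(|e|+1)\quad(1\le j<k-t),\qquad x_k=e-\sum_{t<j<k}x_j.$$
Their absolute values add up to at most $2^{k+1}(C_t+1)\le C$, so they lie in $D$. In both cases $g=x_1+\dots+x_k$.

Suppose that distinct sets $U,V\subset[k]$ of the same size give the same sum. We may assume that they are disjoint and non-empty. Suppose first that one of them, say $U$, meets $[t]$. Then $\sum_{U\cap[t]}x_j=\sum_{V\cap[t]}x_j+e'$ with $|e'|\le2^{k+1}(C_t+1)$, and so
$$g=\sum_{j\in V\cap[t]}2x_j+\sum_{j\in[t]\setminus(U\cup V)}x_j+e+e'.$$
By \eqref{eq:double} and as $0\in D$, this writes $g$ as a sum of $t-1$ elements of $D$ and an integer of absolute value at most $C_t+2^{k+1}(C_t+1)+k\le C_{t-1}$. This contradicts the choice of $t$.

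So $U,V\subset\{t+1,\dots,k\}$, and the two sums are equal as integers because $p>C$. By uniqueness of binary expansions one of the sets, say $U$, contains $k$. But then $\sum_Ux_j\le e-\sum_Vx_j<0<\sum_Vx_j$, a contradiction.
\end{proof}

\section{Incompressible sets with many rearrangements are large}
In this section $G$ is any Abelian group with a length, and $\Omega=B_1\times\dots\times B_h$.

\begin{definition}
An \emph{$s$-shuffle} with \emph{error} $\lambda$ is a pair $(X,Y)$ of random variables, each uniform on $\Omega^s$, such that $\|\sigma(X)-\sigma(Y)\|\le\lambda$ always holds. Its \emph{entropy} is $\Ent(Y|X)$. Its \emph{width} is the largest number of values that $Y$ can take for a given value of $X$. To \emph{apply} the shuffle to $x\in\Omega^s$ is to sample $Y$ conditionally on $X=x$.
\end{definition}

The next proposition composes shuffles along a butterfly network. Long compositions of short linear relations also drive the lower bounds of Kothari and Manohar \cite{kothari} for locally correctable codes, though by a different method.

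\begin{proposition}\label{prop:amplify}
Let each $B_i$ be $(R,\eps)$-incompressible, and suppose that there is an $s$-shuffle with error $\lambda$, entropy $E$ and width at most $d$. Put $q=hs$ and $\theta=\log2+q\eps\log d$. If $u\ge1$ is an integer with $q^{u+1}(d+u\lambda)\le R$, then
$$\log|\Omega|\ge\frac{u(E-\theta)}{s}.$$
\end{proposition}
\begin{proof}
We show by induction on $v\le u$ that there is a $q^v$-shuffle with error $vq^v\lambda$ and entropy at least $vq^v(E-\theta)/s$. This suffices, since a $q^u$-shuffle has entropy at most $q^u\log|\Omega|$. For $v=0$ we take $Y=X$.

Suppose that the claim holds for some $v<u$, and put $N=q^v$. Let $X$ be uniform on $\Omega^{qN}$, and view it as $hN$ \emph{rows} $X_1,\dots,X_{hN}\in\Omega^s$. Apply the given $s$-shuffle independently to each row, and call the result $Y$.

A row has $q$ entries, indexed by $(i,\tau)\in[h]\times[s]$, where entry $(i,\tau)$ lies in $B_i$. Put entry $(i,\tau)$ of row $j$ into the \emph{column} labelled $(i+j\bmod h,\tau)$. Each of the $q$ columns receives exactly one entry from each row, and $N$ entries from each $B_i$. So the columns of $Y$ may be viewed as independent uniform elements of $\Omega^N$. Apply the $N$-shuffle independently to each column, and call the result $Z$.

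Then $(X,Z)$ is a $qN$-shuffle with error $hN\lambda+qvN\lambda\le(v+1)qN\lambda$. By the chain rule,
\begin{align*}
\Ent(Z|X)&=\Ent(Y|X)+\Ent(Z|X,Y)-\Ent(Y|X,Z)\\
&\ge hNE+qvN(E-\theta)/s-\sum_{j=1}^{hN}\Ent(Y_j|X,Z).
\end{align*}
As $hN=qN/s$, it remains to prove that $\Ent(Y_j|X,Z)\le\theta$ for each $j$.

Let $T_j$ be the set of group elements which, given $X$, can occur in a row of $Y$ other than the $j$th. Then $|T_j|\le hNqd\le R$. The set $T_j$ depends only on the other rows of $X$, so it is independent of $Y_j$. Hence, with probability at least $1-q\eps$, every entry of $Y_j$ is $T_j$-isolated in its set $B_i$.

Choose, as a function of $(X,Z)$, a value $Y'$ which $Y$ can take given $(X,Z)$. The sums of corresponding columns of $Y$ and $Y'$ differ by an element of length at most $2vN\lambda\le R$. A column contains just one entry from row $j$, and $2hN\le R$. So corresponding entries of $Y_j$ and $Y'_j$ differ by an element of $\cN_R(T_j)$. It follows that $Y_j=Y_j'$ with probability at least $1-q\eps$. Since $Y_j$ takes at most $d$ values given $X$, Fano's inequality yields $\Ent(Y_j|X,Z)\le\log2+q\eps\log d=\theta$.
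\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grow}]
Put $L=\log p$ and suppose that $\nu(A,\pm A)\ge K$. For the lower bound we may assume that $\log|A|\le(\log L)^2$. Apply Proposition \ref{prop:compress} to $A$ and $\pm A$ with $\eps=1/\log L$ and $R=\lfloor L/(\log L)^8\rfloor$. Every tuple in $\Omega=B_1\times B_2$ is then $K$-rich. Let $X$ be uniform on $\Omega$, and let $Y$ be uniform on the cell from Lemma \ref{lem:cells} which contains $X$. This is a $1$-shuffle with error $4$, entropy at least $\log K$ and width at most $2K$. In Proposition \ref{prop:amplify} we have $q=2$ and $\theta=o(\log K)$, and we may take $u=(1-o(1))\log_2L$. Hence
$$2\log|A|\ge\log|\Omega|\ge(1-o(1))\log_2L\cdot\log K,$$
as required.

For the upper bound we take products, as in \cite{luczak}. Fix $k\ge1$. Theorem \ref{thm:main}(ii) gives a symmetric set $A_0$ with $|A_0|\ll_kL^k$ and $\nu(A_0,A_0)\ge\binom{2k}{k}$. Put $t=\lceil\log K/\log\binom{2k}{k}\rceil$, so that $|A_0|^{2t}=p^{o(1)}$. We can choose non-zero $\mu_1,\dots,\mu_t\in\Zp$ in turn so that the sums $\sum_j\mu_ja_j$ with $a_j\in A_0$ are all distinct, because at most $|A_0|^{2t}$ values are excluded at each step. The set $A$ of these sums is symmetric and has $\nu(A,A)\ge\binom{2k}{k}^t\ge K$. Moreover
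$$\log|A|\le(1+o(1))\frac{k}{\log\binom{2k}{k}}\log K\log L.$$
The fraction tends to $1/\log4$ as $k\to\infty$.
\end{proof}

\section{Small incompressible sets have few representations}
For fixed $K$, the argument of the last section cannot give an exponent larger than $\log_4K$. The exact thresholds come from the following inverse theorem.

\begin{proposition}\label{prop:inverse}
Let $h\ge2$ and $k_1,\dots,k_h\ge0$ be integers, let $\delta>0$, and put $K=M(k_1,\dots,k_h)+1$. The following holds for all sufficiently small $\eps>0$. Let $G$ be an Abelian group with a length, let $R\ge1/\eps$, and let $B_1,\dots,B_h\subset G$ be non-empty $(R,\eps)$-incompressible sets with $|B_i|\le\eps R^{k_i+1}$. Then at most $\delta|\Omega|$ tuples in $\Omega$ are $K$-rich.
\end{proposition}

We first deduce the remaining theorems.

\begin{proof}[Proof of Theorem \ref{thm:main}(i) assuming Proposition \ref{prop:inverse}]
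Take $K$ and $\eps$ from the proposition with $\delta=1/4$. Put $n=\lceil(\log p)^{1+\max k_i}\rceil$ and $R=\lfloor c_1\log p/(\log\log p)^3\rfloor$. If $c_1$ is small and $p$ is large, then \eqref{eq:budget} holds and $R\ge\max(hK,1/\eps)$. If $c$ is small in terms of $c_1$, then $|A_i|\le\min(n,\eps R^{k_i+1})$. Let $B_i$ be the sets given by Proposition \ref{prop:compress}. By Proposition \ref{prop:inverse} some tuple is not $K$-rich, and hence $\nu(A_1,\dots,A_h)<K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hfold} assuming Proposition \ref{prop:inverse}]
A set with $\nu(A,A)\ge3$ has the stated property, since any two summands can be replaced by a different pair. So the upper bound follows from Theorem \ref{thm:main}(ii).

For the lower bound, let $|A|\le c(\log p)^2/(\log\log p)^6$. Run the previous proof with all $A_i=A$, all $k_i=1$ and $\eps\le h^{-2}$, so that $K=h!+1$. We may take all $B_i$ equal to one set $B$, and all $c_i$ equal. If $|B|=1$, then Proposition \ref{prop:compress}(ii) gives a sum with a single representation.

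Otherwise, incompressibility with $T=\{b-b'\}$ for distinct $b,b'\in B$ shows that $|B|\ge2/\eps$. So at most a quarter of the tuples in $B^h$ have a repeated entry, and some tuple $\omega$ with distinct entries is not $K$-rich. The tuples close to $\omega$ are exactly its $h!$ permutations. Proposition \ref{prop:compress}(ii) now gives a sum with at most $h!$ representations, each having distinct entries. These representations form a single multiset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quot} assuming Proposition \ref{prop:inverse}]
On each quotient of $G$ we use the length which is $\infty$ away from $0$. Take $\eps<1$ from the proposition with $h=2$ and $k_1=k_2=k$. Start with $H=\{0\}$. At each stage put $R=\eps^{-1}|\bar A|^{1/(k+1)}$. If $\bar A$ is not $(R,\eps)$-incompressible, then adding at most $R$ generators to $H$ multiplies $|\bar A|$ by at most $1-\eps/2$. So the process stops, and summing a geometric series shows that it uses $O_{k,\delta}(|A|^{1/(k+1)})$ generators. At the end, at least $(1-\delta)|\bar A|^2$ pairs have a sum with at most $\binom{2k}{k}$ representations.
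\end{proof}

\begin{rmk*}
Let $A$ be the set of sums of $j$ distinct basis vectors of $\Z^d$, where $j$ is fixed and $d\to\infty$. If $H$ has $o(d)$ generators, then $d-o(d)$ basis vectors remain independent modulo $H$. Hence $|\bar A|\sim|A|$ and
$$|\bar A+\bar A|\le|A+A|\sim\binom{2j}{j}^{-1}|\bar A|^2.$$
The cases $j=k$ and $j=k+1$ show that the constant and the exponent in Theorem \ref{thm:quot} cannot be improved.
\end{rmk*}

\begin{proof}[Proof of Proposition \ref{prop:inverse}]
Suppose that there is a sequence of counterexamples with $\eps\to0$, and take their ultraproduct along a non-principal ultrafilter. We keep the same letters for the limit objects. Thus $\eps$ is infinitesimal, $R$ is unbounded, and more than $\delta|\Omega|$ tuples are $K$-rich. The parameters $h,k_i,K,\delta$ are standard. Ultraproducts of sets and maps are called \emph{internal}, and our earlier results apply to them by \L o\'s's theorem. A quantity is \emph{bounded} if it is at most some standard integer.

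For standard $r$, let $\Prob$ be the Loeb measure on $\Omega^r$, see \cite{loeb}. This is a countably additive probability measure which assigns to an internal set the standard part of its density. Every set of positive measure contains an internal set of positive measure.

We write $a\approx b$ if $\|a-b\|$ is bounded. When $a$ and $b$ depend on a variable, the bound is to be uniform. Incompressibility now takes the following form.
\begin{itemize}
\item[($\dagger$)] If $w:\Omega^r\to B_i$ is internal and uniformly distributed, and $T$ is internal with $|T|\le R$, then $w(x)$ is $T$-isolated for almost every $x$.
\end{itemize}

Let $\pi$ be a permutation of $\Omega$ which acts as a single cycle on each cell from Lemma \ref{lem:cells} and fixes all other tuples. Then $\sigma(\pi^j\omega)\approx\sigma(\omega)$ for all $j$, and $\omega,\pi\omega,\dots,\pi^{K-1}\omega$ are distinct if $\omega$ is $K$-rich.

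\medskip
We begin by defining the set of inputs on which a value depends. We allow a bounded ambiguity, as in the notion of algebraic closure in model theory. Let $y$ be an internal map on $\Omega^r$, let $I\subset[r]$, and write $x_I=(x_i)_{i\in I}$. An \emph{$I$-list} is an internal map $\cL$ which assigns to each $x_I$ a set $\cL(x_I)$ of uniformly bounded size. For a standard integer $q\ge1$, let $\cL_{I,q}(x_I)$ be the set of values which $y$ takes on at least a proportion $1/q$ of the points extending $x_I$. This is an $I$-list. Put
$$\cD_I(y)=\bigcup_{q\ge1}\{x:y(x)\in\cL_{I,q}(x_I)\},$$
the union being over standard $q$. If $\cL$ is any $I$-list, with sizes at most $b$, then $y(x)\in\cL(x_I)\setminus\cL_{I,q}(x_I)$ has probability at most $b/q$. Therefore
\begin{equation}\label{eq:list}
\text{almost every $x$ with $y(x)\in\cL(x_I)$ lies in $\cD_I(y)$.}
\end{equation}

\begin{lemma}\label{lem:supp}
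For almost every $x\in\Omega^r$ there is a set $\supp_xy\subset[r]$ such that $x\in\cD_I(y)$ if and only if $I\supset\supp_xy$. These supports have the following properties almost everywhere, where all maps are internal.
\begin{itemize}
\item[(a)] If $y(x)=y'(x)$, then $\supp_xy=\supp_xy'$.
\item[(b)] If $y=F(y_1,\dots,y_t)$ with $t$ standard, then $\supp_xy\subset\bigcup_i\supp_xy_i$.
\item[(c)] If $\iota:[r]\to[s]$ is injective and $x_\iota=(x_{\iota(1)},\dots,x_{\iota(r)})$, then the support at $x\in\Omega^s$ of the map $x\mapsto y(x_\iota)$ is $\iota(\supp_{x_\iota}y)$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider the family of $I$ with $x\in\cD_I(y)$. It contains $[r]$. It is closed under taking supersets for almost every $x$, by \eqref{eq:list}. We must show that it is also closed under intersections.

Let $\cL$ be an $I$-list and $\cL'$ a $J$-list, both with sizes at most $b$. Given $x_{I\cap J}$, the random sets $\cL(x_I)$ and $\cL'(x_J)$ are independent. Let $\alpha(v)$ and $\alpha'(v)$ be the conditional probabilities that they contain $v$, so that $\sum_v\alpha(v)\le b$ and $\sum_v\alpha'(v)\le b$. For standard $\eta>0$, the sets $\{v:\alpha(v)\ge\eta\}$ form an $(I\cap J)$-list. The probability that $\cL(x_I)\cap\cL'(x_J)$ contains a value outside this list is at most $\eta b$. Letting $\eta\to0$ and using \eqref{eq:list}, we see that almost every $x$ with $y(x)\in\cL(x_I)\cap\cL'(x_J)$ lies in $\cD_{I\cap J}(y)$. Taking countable unions gives the first assertion.

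For (a), apply \eqref{eq:list} to $y$ and the lists defining $\cD_I(y')$, and conversely. For (b), note that the image under $F$ of a product of $t$ $I$-lists is an $I$-list. Part (c) is immediate from the definition of $\cL_{I,q}$.
\end{proof}

Call $y:\Omega^r\to\Omega$ \emph{admissible} if it is the first of the $r$ coordinates of an internal bijection $\Phi:\Omega^r\to\Omega^r$ with $\sigma(\Phi(x))\approx\sigma(x)$. An admissible map is uniformly distributed on $\Omega$. Put $\kappa=\sum_i(k_i+1)$, so that $\log|\Omega|\le\kappa\log R$. The next lemma is where we use section 5. Its point is that the bound does not depend on $r$.

\begin{lemma}\label{lem:bounded}
Every admissible map $y$ satisfies $\Ex_x|\supp_xy|\le4\kappa$.
\end{lemma}
\begin{proof}
Put $\rho=\Ex_x|\supp_xy|$, and let $s>2r$ be a standard even integer. Start with a pool of $s$ tuples, given by a uniform $X\in\Omega^s$. For $j=1,\dots,s/2$, choose $r$ distinct positions of the pool uniformly at random and in random order, apply $\Phi$ to the tuples in these positions, and remove the first resulting tuple $Y_j$ from the pool. Let $Y\in\Omega^s$ consist of $Y_1,\dots,Y_{s/2}$ followed by the final pool. For each fixed sequence of choices, $X\mapsto Y$ is a bijection. So $(X,Y)$ is an $s$-shuffle with bounded error $\lambda$ and bounded width $d$. Let $E$ be its entropy.

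Let $W$ be the pool before step $j$. It is uniform on $\Omega^{s'}$ for some $s'>s/2$, and $Y_j=y(W_\iota)$ for a fresh random injection $\iota:[r]\to[s']$. Conditioning further on the earlier choices shows that
$$\Ent(Y_j|X,Y_1,\dots,Y_{j-1})\ge\Ent(Y_j|W)=\Ex_{W,\iota}\log\frac1{\Prob_{\iota'}\big(y(W_{\iota'})=y(W_\iota)\big)},$$
where $\iota'$ is an independent copy of $\iota$. By parts (a) and (c) of Lemma \ref{lem:supp}, for almost every $W$ the equality $y(W_{\iota'})=y(W_\iota)$ forces the image of $\iota'$ to contain $\iota(\supp_{W_\iota}y)$. A given set of size $b$ lies in this image with probability at most $(r/s')^b$. The logarithm above is bounded, so we may take standard parts and sum over $j$. We find that the standard part of $E$ is at least $\frac s2\rho\log\frac s{2r}$.

Now apply Proposition \ref{prop:amplify} with $q=hs$ and $u=\lfloor\log R/(2\log q)\rfloor$. Its hypothesis holds because $R$ is unbounded, and $\theta\le1$ because $\eps$ is infinitesimal. Dividing the conclusion by $\log R$ and taking standard parts gives
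$$\kappa\ge\frac{1}{2s\log(hs)}\left(\frac s2\rho\log\frac s{2r}-1\right).$$
Letting $s\to\infty$ through the standard integers proves the lemma.
\end{proof}

Since supports cannot grow for ever, there is a stage at which changing the representation of a sum only redistributes them.

\begin{lemma}\label{lem:disjoint}
There is an admissible map $z:\Omega^r\to\Omega$ such that the maps $w^j=\pi^j\circ z=(w^j_1,\dots,w^j_h)$ have the following property on a set of $x$ of positive measure. The tuple $z(x)$ is $K$-rich, and for each $0\le j<K$ the sets $\supp_xw^j_1,\dots,\supp_xw^j_h$ are pairwise disjoint with union $\supp_xz$.
\end{lemma}
\begin{proof}
For admissible $y=(y_1,\dots,y_h)$ put $\rho(y)=\sum_i\Ex_x|\supp_xy_i|$. By Lemmas \ref{lem:supp}(b) and \ref{lem:bounded} we have $\rho(y)\le4h\kappa$. The identity on $\Omega$ is admissible, so we can choose $y$, with any standard number of variables, for which $\rho(y)$ is within $\delta/(2K)$ of its supremum.

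Take $h$ copies of $y$ on disjoint sets of variables, and let $z_i$ be the $i$th entry of the $i$th copy. Then $z=(z_1,\dots,z_h)$ is admissible: apply the bijection for $y$ to each set of variables, and then permute the entries belonging to each $B_i$. Hence every $w^j$ is admissible too. By Lemma \ref{lem:supp}(c) the supports of the $z_i$ are disjoint and $\rho(z)=\rho(y)$. Each of $z$ and $w^j$ is an internal function of the other. So Lemma \ref{lem:supp}(b) gives, almost everywhere,
$$\bigcup_i\supp_xw_i^j=\supp_xz=\bigcup_i\supp_xz_i.$$
The probability that the sets on the left are not pairwise disjoint is therefore at most $\rho(w^j)-\rho(z)\le\delta/(2K)$. As $z(x)$ is $K$-rich with probability at least $\delta$, the lemma follows by the union bound.
\end{proof}

There are only finitely many possibilities for the supports in Lemma \ref{lem:disjoint}. So, on a smaller set of positive measure, $\supp_xz=I$ and $\supp_xw_i^j=I_i^j$ are constant. Each set $\cD_J(w_i^j)$ is a countable union of internal sets on which $w_i^j$ is a function of $x_J$, as one sees by fixing a list and a position in it. We therefore obtain an internal set $\cE$ of positive measure on which
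\begin{itemize}
\item $z(x)$ is $K$-rich,
\item $\supp_xw_i^j=I_i^j$, and $w_i^j(x)$ is a function of $x_{I_i^j}$, for all $i$ and $j$.
\end{itemize}
For each $j$, the sets $I_1^j,\dots,I_h^j$ partition $I$, with empty classes allowed. Let $\cB$ be the set of non-empty blocks of the coarsest common refinement of these $K$ partitions. We now show that the blocks play the role of the basis vectors in the model example.

\begin{lemma}\label{lem:additive}
There are an internal set $\cE'\subset\cE$ of positive measure, elements $t_i^j\in G$ and internal maps $u_\beta:\Omega^\beta\to G$ for $\beta\in\cB$, such that for all $x\in\cE'$ and all $i,j$,
\begin{equation}\label{eq:additive}
w_i^j(x)\approx t_i^j+\sum_{\beta\in\cB,\ \beta\subset I_i^j}u_\beta(x_\beta).
\end{equation}
Moreover, some $I_i^j$ contains at least $k_i+1$ blocks.
\end{lemma}
\begin{proof}
For $x,\tilde x\in\Omega^r$ and $U\subset[r]$, let $x^U$ agree with $x$ on $U$ and with $\tilde x$ elsewhere. By $r$ applications of the Cauchy--Schwarz inequality, the pairs $(x,\tilde x)$ with $x^U\in\cE$ for every $U$ have measure at least $\Prob(\cE)^{2^r}$. Fix $\tilde x$ for which the set $\cE'$ of such $x$ has positive measure. Then $\cE'\subset\cE$ and $\tilde x\in\cE$.

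Put $S(U)=\sigma(z(x^U))-\sigma(z(\tilde x))$, which depends on $x$ only through $x_U$. Since $\sigma(z)\approx\sigma(w^j)$, we have for each $j$
$$S(U)\approx\sum_i\big(w_i^j(x^U)-w_i^j(\tilde x)\big).$$
Let $x\in\cE'$ and apply this with $U\cap I_i^j$ in place of $U$. On $\cE$, each $w_{i'}^j$ depends only on the coordinates in $I_{i'}^j$. So all terms but the $i$th vanish, and
\begin{equation}\label{eq:piece}
S(U\cap I_i^j)\approx w_i^j(x^U)-w_i^j(\tilde x).
\end{equation}
Consequently $S(U)\approx\sum_iS(U\cap I_i^j)$ for all $U$ and $j$. Using this for $j=0,\dots,K-1$ in turn, together with $S(\emptyset)=0$, gives $S(U)\approx\sum_{\beta\in\cB}S(U\cap\beta)$. We take $U=I_i^j$ here and $U=[r]$ in \eqref{eq:piece}. This proves \eqref{eq:additive} with $u_\beta(x_\beta)=S(\beta)$ and $t_i^j=w_i^j(\tilde x)$.

Next, the $K$ ordered partitions $(I_1^j,\dots,I_h^j)$ are distinct. Suppose that those for $j\ne j'$ coincide. Then \eqref{eq:additive} gives $w_i^j(x)-w_i^{j'}(x)\approx t_i^j-t_i^{j'}$ on $\cE'$. By ($\dagger$) with $T=\{t_i^j-t_i^{j'}:i\in[h]\}$, we get $w^j(x)=w^{j'}(x)$ for almost every $x\in\cE'$. This is impossible, as $z(x)$ is $K$-rich.

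Finally, suppose that every $I_i^j$ contains at most $k_i$ blocks. Add $\sum_ik_i-|\cB|$ dummy blocks to $\cB$, and for each $j$ distribute them so that the $i$th class has exactly $k_i$ blocks. We obtain $K$ distinct ordered partitions of one set into classes of sizes $k_1,\dots,k_h$. But there are only $M(k_1,\dots,k_h)=K-1$ of these.
\end{proof}

Fix $i$ and $j$ as in the last sentence of Lemma \ref{lem:additive}, and write $w=w_i^j$ and $q=k_i+1$. We merge blocks until $I_i^j$ has exactly $q$ of them, and add the indices outside $I_i^j$ to one of these. This gives a partition $[r]=V_1\cup\dots\cup V_q$ and internal maps $v_a:\Omega^{V_a}\to G$ such that, for all $x\in\cE'$,
\begin{equation}\label{eq:atoms}
w(x)\approx\sum_{a=1}^qv_a(x_{V_a}),\qquad\text{and each $V_a$ meets }\supp_xw.
\end{equation}
We shall see that independent samples of the $q$ summands produce many different elements of $B_i$.

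\begin{lemma}\label{lem:escape}
Let $T\subset G$ be internal with $|T|\le R$, and let $J\subset[q]$ be non-empty. Then the set of $x\in\cE'$ with $\sum_{a\in J}v_a(x_{V_a})\in\cN_{R/3}(T)$ has measure zero.
\end{lemma}
\begin{proof}
By ($\dagger$), it suffices to consider the internal set $\mathcal W$ of those such $x$ for which $w(x)$ is $T$-isolated. Put $V=\bigcup_{a\in J}V_a$. If $x,x'\in\mathcal W$ agree outside $V$, then $w(x)-w(x')\in\cN_R(T)$ by \eqref{eq:atoms}, and so $w(x)=w(x')$. Thus on $\mathcal W$ the value $w(x)$ lies in a $([r]\setminus V)$-list of size at most one. By \eqref{eq:list}, $\supp_xw$ is disjoint from $V$ for almost every $x\in\mathcal W$. By \eqref{eq:atoms} this holds for no $x\in\cE'$, so $\mathcal W$ is null.
\end{proof}

Put $N=\lfloor R/q\rfloor$, and choose independent uniform elements $\xi_{a,n}\in\Omega^{V_a}$ for $a\in[q]$ and $n\in[N]$. For $\mathbf n=(n_1,\dots,n_q)\in[N]^q$, let $x(\mathbf n)\in\Omega^r$ have restriction $\xi_{a,n_a}$ to each $V_a$, and put
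$$T(\mathbf n)=\{v_a(\xi_{a,n}):a\in[q],\ n\ne n_a\}.$$
Then $x(\mathbf n)$ is uniform, and $T(\mathbf n)$ is independent of it and has size at most $R$. Call $\mathbf n$ \emph{good} if $x(\mathbf n)\in\cE'$ and
$$\sum_{a\in J}v_a(\xi_{a,n_a})\notin\cN_{R/3}(T(\mathbf n))\qquad\text{for all non-empty }J\subset[q].$$
Conditioning on $T(\mathbf n)$ and applying Lemma \ref{lem:escape}, we see that each $\mathbf n$ is good with probability at least $\Prob(\cE')/2$. So there is a choice of the $\xi_{a,n}$ for which at least $\Prob(\cE')N^q/2$ indices are good.

Suppose that $w(x(\mathbf n))=w(x(\mathbf n'))$ for distinct good indices, and let $J=\{a:n_a\ne n_a'\}$. Then \eqref{eq:atoms} gives
$$\sum_{a\in J}v_a(\xi_{a,n_a})\approx\sum_{a\in J}v_a(\xi_{a,n_a'}).$$
The right-hand side is a sum of at most $q$ elements of $T(\mathbf n)$, which contradicts the goodness of $\mathbf n$. So the good indices give distinct elements of $B_i$, and
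$$|B_i|\ge\tfrac12\Prob(\cE')\lfloor R/q\rfloor^q.$$
This is at least a standard positive multiple of $R^{k_i+1}$. It contradicts $|B_i|\le\eps R^{k_i+1}$, since $\eps$ is infinitesimal, and Proposition \ref{prop:inverse} is proved.
\end{proof}

\end{document}
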